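\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\renewcommand{\bar}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Sharp bounds for odd order character sums of restricted length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a primitive character modulo $q$ of fixed odd order $g\ge3$, and put $\delta_g:=1-\frac g\pi\sin(\pi/g)$. Mangerel determined the maximal order of the partial sums of $\chi$ on GRH. We prove a stronger bound, which decays with the length of the sum, and in place of GRH we assume only a zero-free half-plane $\Re(s)>\Theta$ with $\Theta<3/4$. For $2\le B\le q$ and $m:=B+\sqrt{\log\log\log q}$ the bound is
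$$
\max_{t\le q/B}\Big|\sum_{n\le t}\chi(n)\Big|\ll\sqrt q\left(\frac{(\log\log q)^{1-\delta_g}(\log\log m)^{\delta_g}}{\sqrt m}+\log\Big(1+\frac{\log\log q}{\log B}\Big)\right).
$$
We show unconditionally that this size is attained for every $B$ up to any fixed power of $\log q$. Where the second term is large and dominant we obtain an asymptotic formula for the extremal sum. Under the same hypothesis, for almost every fixed value of $t/q$ the extremal sum has size $(C_g+o(1))\sqrt q\log\log\log q$.
\end{abstract}
\maketitle

\section{Introduction}
For a non-principal character $\chi$ modulo $q$ put
$$
S(t,\chi):=\sum_{n\le t}\chi(n),\qquad M(\chi):=\max_{t\ge1}|S(t,\chi)|,
$$
and let $\log_j$ denote the $j$th iterated logarithm. The P\'olya--Vinogradov inequality states that $M(\chi)\ll\sqrt q\log q$. On the Generalised Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV} proved that $M(\chi)\ll\sqrt q\log_2q$, which matches examples of Paley \cite{Pal}.

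Now let $\chi$ be primitive of fixed odd order $g\ge3$, and write
$$
\kappa:=\tfrac g\pi\sin(\pi/g),\qquad\delta_g:=1-\kappa .
$$
Granville and Soundararajan \cite{GS} discovered that both bounds can then be improved. After refinements by Goldmakher \cite{Gold} and by Lamzouri and Mangerel \cite{LM}, Mangerel \cite{Man} proved on GRH that
\begin{equation}\label{eq:Man}
M(\chi)\ll\sqrt q\,\frac{(\log_2q)^{1-\delta_g}(\log_5q)^{\delta_g}}{(\log_3q)^{1/4}},
\end{equation}
and showed unconditionally that this order of magnitude occurs. Dong and Wang \cite{DW} have since obtained the constant $2c_g+o(1)$ in \eqref{eq:Man}, again on GRH, and the constant $c_g+o(1)$ in the lower bound, where
$$
c_g:=\frac{e^{\gamma-1/4}}{\pi}\Big(\frac{3g}{4\pi\sin(\pi/g)}\Big)^{1/4}.
$$

These estimates do not depend on the length $t$ of the sum. For characters of unrestricted order, lower bounds at $t=q/(\log q)^u$ were found by Bujold \cite{Buj} and by Dong, Zhao and Zhou \cite{DZZ}. Our aim is to replace \eqref{eq:Man} by a bound that is sharp in terms of $t$ as well as $q$. We therefore study
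$$
M(\chi;B):=\max_{t\le q/B}|S(t,\chi)|,\qquad B\ge2.
$$
As $\chi$ is even, $M(\chi;2)=M(\chi)$. Our upper bounds use the following hypothesis, which for $\Theta=1/2$ is GRH:
\begin{center}
$\mathrm H(\Theta)$:\quad no Dirichlet $L$-function vanishes in the half-plane $\Re(s)>\Theta$.
\end{center}
For large $q$ put
$$
m_0:=\frac{2\pi}{g}\sqrt{\frac{\kappa\log_3q}{3}},\qquad m:=\max\{B,m_0\},
$$
and define
$$
\Phi(q;B):=\frac{e^\gamma}{\pi}\,\frac{(\log_2q)^{1-\delta_g}(\log_2m)^{\delta_g}}{\sqrt m}\exp\Big(-\frac{m_0^2}{4m^2}\Big),\qquad
\Lambda(q;B):=\log\Big(1+\frac{\log_2q}{\log B}\Big).
$$

\begin{thm}\label{thm:upper}
Assume $\mathrm H(\Theta)$ for some $1/2\le\Theta<3/4$, and fix an odd $g\ge3$. Uniformly for primitive $\chi$ modulo $q$ of order $g$ and $2\le B\le q$, as $q\to\infty$,
$$
\frac{M(\chi;B)}{\sqrt q}\le\Big(\frac1{1-\Theta}+o(1)\Big)\Phi(q;B)+O(\Lambda(q;B)).
$$
\end{thm}

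The case $B=2$ gives \eqref{eq:Man} under a weaker hypothesis, and on GRH it gives the constant $2c_g$. Once $B/\sqrt{\log_3q}\to\infty$, the bound is of smaller order than \eqref{eq:Man}.

Let $\mc X(Q)$ be the set of primitive characters of order $g$ with conductor $q\in[Q/2,Q]$, and put
$$
\Delta(Q;B):=\max_{\chi\in\mc X(Q)}\frac{M(\chi;B)}{\sqrt q}.
$$

\begin{thm}\label{thm:lower}
Fix an odd $g\ge3$ and $A\ge1$. Unconditionally, and uniformly for $2\le B\le(\log Q)^A$ as $Q\to\infty$,
$$
\Delta(Q;B)\gg_A\Phi(Q;B)+\Lambda(Q;B)
\quad\text{and}\quad
\Delta(Q;B)\ge(1+o(1))\Phi(Q;B)-O(\Lambda(Q;B)).
$$
\end{thm}

Under the hypothesis of Theorem \ref{thm:upper} there are thus three regimes:
$$
\Delta(Q;B)\asymp
\begin{cases}
(\log_2Q)^{\kappa}(\log_5Q)^{\delta_g}(\log_3Q)^{-1/4},&2\le B\le\sqrt{\log_3Q},\\
(\log_2Q)^{\kappa}(\log_2B)^{\delta_g}B^{-1/2}+\log_3Q,&\sqrt{\log_3Q}\le B\le(\log_2Q)^{2\kappa},\\
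\log(1+\log_2Q/\log B),&(\log_2Q)^{2\kappa}\le B\le(\log Q)^A.
\end{cases}
$$
These cover all lengths at which the sums can have size $\sqrt q$, because Theorem \ref{thm:upper} gives $\Delta(Q;B)\to0$ when $\log B/\log_2Q\to\infty$.

In the third regime we can identify the leading constant. Let $\mu_g$ be the group of $g$th roots of unity, and put $h(\zeta):=\max_{\omega\in\mu_g}\Re(\omega\zeta)$ for $\zeta\in\mb C$. Let $\mc F$ be the set of completely multiplicative $f:\mb N\to\mu_g\cup\{0\}$ such that $f(p)\ne0$ whenever $(g,p(p-1))=1$. Every primitive character of order $g$ lies in $\mc F$. Define
\begin{equation}\label{eq:Cg}
C_g:=\frac1\pi\max_{f\in\mc F,\ |u|=1}\int_0^1h\Big(u\sum_{n\ge1}\frac{f(n)\sin(2\pi n\theta)}n\Big)d\theta .
\end{equation}
The series converges in $L^2$, uniformly in $f$, so the maximum exists by compactness. The choice $f=1$, $u=e^{i\pi/(2g)}$ shows that $C_g\ge\frac14\cos(\frac\pi{2g})$.

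\begin{thm}\label{thm:asymp}
Assume $\mathrm H(\Theta)$ for some $1/2\le\Theta<3/4$, and fix an odd $g\ge3$. Let $Q$ be large.
\begin{enumerate}[(i)]
\item Uniformly for $2\le B\le Q/2$,
$$
\Delta(Q;B)=C_g\Lambda(Q;B)+O(1+\Phi(Q;B)).
$$
In particular, $\Delta(Q;B)\sim C_g\log(\log_2Q/\log B)$ for $(\log_2Q)^{2\kappa}\le B\le(\log Q)^{o(1)}$.
\item If $\alpha\in(0,1)$ is irrational and is not a Liouville number, then
$$
\max_{\chi\in\mc X(Q)}\frac{|S(\alpha q,\chi)|}{\sqrt q}=C_g\log_3Q+O_\alpha\big(\sqrt{\log_3Q}\big).
$$
\end{enumerate}
The lower bounds in (i) and (ii) hold unconditionally.
\end{thm}

Two problems remain open. First, our upper bounds are conditional. The half-plane $\Re(s)>7/8$ of the recent preprint \cite{OAI}, which we do not use, is not wide enough for Lemma \ref{lem:trunc}. Second, where $\Phi$ dominates, our upper and lower constants differ by the factor $1/(1-\Theta)$. For $B=2$, the assertion that the lower constant is correct is \cite[Conj. 1]{DW}.

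\subsection{Proof ideas}
By P\'olya's Fourier expansion, the problem becomes one about the series
$$
F_y(\alpha):=\sum_{P(n)\le y}\frac{f(n)\sin(2\pi n\alpha)}n,\qquad f\in\mc F,
$$
where $P(n)$ is the largest prime factor of $n$, and $L:=\log y\asymp\log_2q$. When $\alpha$ is near a fraction $b/r$, the method of \cite{GS} isolates one character modulo $r$, whose contribution has size about $L^\kappa/\sqrt r$ at most. The remainder is bounded by $L^{9/11+o(1)}$ in \cite{LM} and by $L^{4/5}$ in \cite{DW}. Since $\alpha\le1/B$ essentially forces $r\ge B$, we need a remainder that decays with $r$. Such decay cannot continue indefinitely, because $f(p)$ may correlate with $\sin(2\pi p\alpha)$.

We separate the two effects by counting large prime factors. Integers with at least two of them give a bilinear form. For these, all characters but one contribute $O(L^{3/4}/\sqrt r)$ in total. Integers with at most one give a sum that is linear in the values of $f$ at large primes. We maximise this sum up to $O(1)$, and so obtain $C_g\Lambda$. The effect of correlations with additive characters at large primes goes back to \cite{MV}. For related decompositions with general multiplicative coefficients, see Granville and Lamzouri \cite{GL} and Gou \cite{Gou}.

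For the remaining character we use a short recurrence in place of the Hal\'asz-type inequalities of \cite{LM,DW}. The balance between its order and its modulus is due to \cite{LM}, and the role of its values at very small primes to \cite{Man}. To retain the constant we group primes by size and expand $h$ in a Fourier series, as is done in \cite{DW}.

Implied constants may depend on $g$ and, in conditional statements, on $\Theta$. We write $e(t):=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\mb Z$. Note that $\kappa>0.82$, and that $h$ is non-negative and $1$-Lipschitz. The large sieve and the theorems of Siegel--Walfisz, Vinogradov and Bombieri--Vinogradov are used in the forms given in \cite{IK}.

\section{Estimates for friable sine series}
This section is unconditional, and its estimates are uniform in $f\in\mc F$. Let $y$ be large, and put
$$
L:=\log y,\qquad R:=L^8,\qquad z_0:=\exp(L^{1/100}).
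$$
Given $z\in[z_0,y]$, let $\Omega_z(n)$ count the prime factors of $n$ exceeding $z$, with multiplicity. Write $F_y=F^\flat+F^\sharp$, where $F^\sharp$ consists of the terms with $\Omega_z(n)\ge2$. Call $\alpha$ \emph{major} if $|\alpha-b/r|\le1/z$ for a reduced fraction $b/r$ with $r\le R$. This fraction is then unique. For a character $\psi$ put
$$
\Pi_\psi(v):=\prod_{p\le v}\Big|1-\frac{f(p)\bar\psi(p)}p\Big|^{-1},\qquad
K_\psi(v,N):=\sum_{\substack{\ell\le N\\p\mid\ell\,\Rightarrow\,v<p\le y}}\frac{f(\ell)\bar\psi(\ell)}\ell .
$$

\begin{prop}\label{prop:sharp}
\begin{enumerate}[(a)]
\item If $\alpha$ is not major then $F^\sharp(\alpha)\ll1$.
\item Let $z=z_0$ and let $\alpha$ be major with denominator $r$. There are an odd character $\xi$ modulo $r$ and $N\ge1$ such that
$$
|F^\sharp(\alpha)|\le\frac{\sqrt r}{\phi(r)}\Pi_\xi(z)|K_\xi(z,N)|+O\Big(1+\frac{L^{3/4}}{\sqrt r}\Big).
$$
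If $r\le2$, the first term is to be omitted.
\item Let $z=z_0$ and $r\le R$. If $\xi$ is an odd primitive character modulo $r$ with $\Pi_\xi(y)\ge L^{3/4}$, then
$$
|F^\sharp(1/r)|=\frac{\sqrt r}{\phi(r)}\Pi_\xi(y)+O\Big(1+\frac{L^{3/4}}{\sqrt r}\Big).
$$
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:flat}
Let $\exp(\sqrt{\log L})\le w\le z$, and suppose that
\begin{equation}\label{eq:dioph}
\|j\alpha\|>v^{-1/2}\quad\text{whenever } w\le v\le z\text{ and }1\le j\le(\log v)^{16}.
\end{equation}
Then
$$
\max_{f\in\mc F}|F^\flat(\alpha)-F_w(\alpha)|=\pi C_g\log\Big(\frac L{\log w}\Big)+O(1).
$$
\end{prop}

Let $\Psi(x,v)$ count the $n\le x$ with $P(n)\le v$. By \cite[Thm. III.5.1]{Ten} and partial summation, for $x\ge1$ and $v\ge2$,
\begin{equation}\label{eq:friable}
\Psi(x,v)\ll x^{1-1/(2\log v)},\qquad\sum_{n>x,\ P(n)\le v}\frac1n\ll x^{-1/(2\log v)}\log v.
\end{equation}

\subsection{Integers with at least two large prime factors}
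Put $c(n):=f(n)$ if $P(n)\le y$ and $\Omega_z(n)\ge2$, and $c(n):=0$ otherwise.

\begin{lem}\label{lem:bilinear}
If $z^2\le X\le X'\le2X$, $(b,r)=1$ and $|\alpha-b/r|\le r^{-2}$, then
$$
\sum_{X<n\le X'}\frac{c(n)e(\pm n\alpha)}n\ll L^{1/2}(\log L)\Big(\frac1r+\frac rX+\frac1z\Big)^{1/2}+\frac1R.
$$
\end{lem}
\begin{proof}
Let $c_1(\ell):=f(\ell)/(1+\Omega_z(\ell))$ if $z<P(\ell)\le y$, and $c_1(\ell):=0$ otherwise. The sum $\sum_{p\ell=n,\,z<p\le y}f(p)c_1(\ell)$ has modulus at most $1$, and equals $c(n)$ unless $p^2\mid n$ for some $p>z$. We may therefore substitute it for $c(n)$ at a cost $O(1/z)$.

Next replace the indicator of $\log X<\log n\le\log X'$ by a trapezoid whose sloping sides have width $1/R$. This costs $O(1/R)$. The Fourier transform of the trapezoid has $L^1$ norm $O(\log R)$. Split the primes into ranges $P<p\le2P$, and note that then $z<\ell\asymp X/P$. Fourier inversion leaves sums $\sum_{p,\ell}a_pb_\ell e(\pm p\ell\alpha)$ with
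$$
\sum_p|a_p|^2\ll\frac1{P\log P},\qquad\sum_\ell|b_\ell|^2\ll\frac PX.
$$
As $\ell$ runs over an interval of length $r/2$, the points $\ell\alpha$ are $1/(2r)$-spaced modulo $1$. By Cauchy's inequality and the large sieve, each non-empty bilinear sum is
$$
\ll\Big(\frac{(P+r)(1+X/(Pr))}{X\log P}\Big)^{1/2}\ll\frac1{\sqrt{\log P}}\Big(\frac1r+\frac rX+\frac1z\Big)^{1/2}.
$$
The sum of $(\log P)^{-1/2}$ over dyadic $P\le y$ is $O(L^{1/2})$.
\end{proof}

The next lemma is a variant of a step in the proof of \cite[Prop. 6]{DW}.

\begin{lem}\label{lem:group}
Let $z_0\le v\le y/2$. Partition $(v,y]$ into intervals $I=(x,x']$ with $L^{-10}\le\log(x'/x)\le2L^{-10}$, and put
$$
u_I(\psi):=\sum_{p\in I}\frac{f(p)\bar\psi(p)}p,\qquad U_\psi:=\sum_I|u_I(\psi)|.
$$
For every $N$ we have $|K_\psi(v,N)|\le e^{U_\psi}+O(L^{-9})$. The terms in which $\ell$ has at least two prime factors, counted with multiplicity, contribute at most $e^{U_\psi}-1-U_\psi+O(L^{-9})$ in modulus.
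\end{lem}
\begin{proof}
Replace the terms in which $\ell$ has $j$ prime factors by
$$
\frac1{j!}\sum_{\substack{v<p_1,\dots,p_j\le y\\p_1\cdots p_j\le N}}\ \prod_{i\le j}\frac{f(p_i)\bar\psi(p_i)}{p_i}.
$$
Only non-squarefree $\ell$ are affected, so the total error is $O(L/z_0)$. Divide the tuples into boxes $I_1\times\dots\times I_j$. The boxes lying wholly in the region $p_1\cdots p_j\le N$ contribute at most $U_\psi^j/j!$. In a box that crosses its boundary we have $|\log(p_1\cdots p_j/N)|\le2jL^{-10}$. Summing trivially over $p_j$, we see that all such boxes contribute
$$
\ll\sum_{j\ge1}\frac{jL^{-10}}{j!}\Big(\sum_{p\le y}\frac1p\Big)^{j-1}\ll L^{-9}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By \eqref{eq:friable} we need only consider $z^2<n\le e^{L^2}$. For each dyadic range $X<n\le2X$, choose a reduced $b'/r'$ with $r'\le X/R$ and $|\alpha-b'/r'|\le R/(r'X)$. If $r'>R$, the range contributes $O(L^{-3})$ by Lemma \ref{lem:bilinear}, and there are $O(L^2)$ ranges. If $r'\le R$, then $\alpha$ is major and $b'/r'$ is its fraction $b/r$. This proves (a).

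Now let $z=z_0$ and let $\alpha=b/r+\beta$ be major. Put $N:=\min\{e^{L^2},1/(R|\beta|)\}$. For $n\le N$ we replace $\alpha$ by $b/r$, at a total cost $O(1/R)$. A dyadic range beyond $N$ with $r'\le R$ has $X\le R/|\beta|$. There are $O(\log L)$ of these, so Lemma \ref{lem:bilinear} gives
\begin{equation}\label{eq:rational}
F^\sharp(\alpha)=\sum_{n\le N}\frac{c(n)\sin(2\pi nb/r)}n+O\Big(1+\frac{L^{1/2}(\log L)^2}{\sqrt r}\Big).
\end{equation}
The sum vanishes if $r\le2$, so suppose that $r\ge3$.

Write $n=a\ell$, where $P(a)\le z$ and all prime factors of $\ell$ exceed $z$. Then $(\ell,r)=1$, and
$$
\sin(2\pi a\ell b/r)=\sum_{\substack{\psi\bmod r\\\psi\text{ odd}}}\lambda_\psi(a)\bar\psi(\ell),\qquad
\lambda_\psi(a):=\frac{\bar\psi(b)}{i\phi(r)}\sum_{j\bmod r}\psi(j)e(aj/r).
$$
The left side depends only on $\ell$ modulo $r/(a,r)$. The bound for Gauss sums to that modulus gives $|\lambda_\psi(a)|\le\sqrt{r(a,r)}/\phi(r)$. Hence
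\begin{equation}\label{eq:asum}
\sum_{P(a)\le z}\frac{\log(La)}a\max_\psi|\lambda_\psi(a)|\ll\frac{\sqrt r}{\phi(r)}(\log z)^2\sum_{d\mid r}1\ll\frac{L^{1/40}}{\sqrt r}.
\end{equation}

Apply Lemma \ref{lem:group} with $v=z$, and put $\sigma_I:=\sum_{p\in I}1/p$. By the Siegel--Walfisz theorem, each reduced class modulo $r$ contributes $(1+O(1/L))\sigma_I/\phi(r)$ to $\sigma_I$. Parseval's identity therefore gives $\sum_\psi|u_I(\psi)|^2\le(1+O(1/L))\sigma_I^2$. By Minkowski's inequality,
$$
\Big(\sum_{\psi\bmod r}U_\psi^2\Big)^{1/2}\le(1+O(1/L))\sum_{z<p\le y}\frac1p\le\log L.
$$
Let $\xi$ be an odd character with $U_\xi$ maximal. Every other odd $\psi$ has $U_\psi\le(\log L)/\sqrt2$, and so
$$
\sum_{\psi\ne\xi\text{ odd}}\big(e^{U_\psi}-1-U_\psi+O(L^{-9})\big)\ll1+\sum_{\psi\ne\xi\text{ odd}}U_\psi^2e^{U_\psi}\ll L^{1/\sqrt2}(\log L)^2.
$$
Since $1/\sqrt2+1/40<3/4$, it follows from \eqref{eq:asum} that these characters contribute $O(L^{3/4}/\sqrt r)$ to \eqref{eq:rational}. For $\xi$, the sum over $\ell\le N/a$ with $\Omega_z(\ell)\ge2$ is trivially $K_\xi(z,N)+O(\log(La))$. Using \eqref{eq:asum} again,
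\begin{equation}\label{eq:oneChar}
F^\sharp(\alpha)=DK_\xi(z,N)+O\Big(1+\frac{L^{3/4}}{\sqrt r}\Big),\qquad D:=\sum_{P(a)\le z}\frac{f(a)\lambda_\xi(a)}a.
\end{equation}

Let $\xi$ be induced by the primitive character $\xi^*$ modulo $r/s$. Detecting $(j,s)=1$ by M\"obius inversion gives
$$
\sum_{j\bmod r}\xi(j)e(aj/r)=\tau(\xi^*)\sum_{d\mid(a,s)}d\,\mu(s/d)\xi^*(s/d)\bar{\xi^*}(a/d),
$$
where $\tau$ denotes the Gauss sum. Therefore
$$
|D|=\frac{\sqrt r}{\phi(r)}\Pi_\xi(z)\prod_{p^j\|s}\frac{|f(p^{j-1})|\,|f(p)-\xi^*(p)|}{p^{j/2}\,|1-f(p)\bar{\xi^*}(p)/p|}.
$$
Each factor in the last product is at most $1$. This is clear if $\xi^*(p)=0$. Otherwise it follows from $|1-\zeta|/|1-\zeta/p|\le2p/(p+1)\le\sqrt p$, valid for $|\zeta|\le1$. This proves (b).

The character in (c) satisfies $U_\xi\ge\log(\Pi_\xi(y)/\Pi_\xi(z))-o(1)\ge0.74\log L-O(1)$, so it is the character selected above. Here $s=1$ and $N=e^{L^2}$. By \eqref{eq:friable} we may complete $K_\xi(z,N)$ to its Euler product in \eqref{eq:oneChar}, and (c) follows.
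\end{proof}

\subsection{Integers with at most one large prime factor}
\begin{proof}[Proof of Proposition \ref{prop:flat}]
Sorting the integers by their largest prime factor gives
\begin{equation}\label{eq:buch}
F^\flat(\alpha)-F_w(\alpha)=\sum_{w<p\le y}\frac{f(p)}pF_{\min\{p,z\}}(p\alpha).
\end{equation}
Cover $(w,y]$ by consecutive intervals $I=(x,x+x/\log x]$. For one such interval put $v:=\min\{x,z\}$ and $H:=(\log v)^4$.

We first show that the points $p\alpha$ with $p\in I$ have discrepancy $O(1/H)$ modulo $1$. Given $1\le j\le H$, choose a reduced fraction $a/s$ with $s\le x/(\log x)^{100}$ and $|sj\alpha-a|\le(\log x)^{100}/x$. If $s>(\log x)^{100}$, Vinogradov's estimate shows that the mean of $e(jp\alpha)$ over $p\in I$ is $O((\log x)^{-10})$. Otherwise the Siegel--Walfisz theorem bounds this mean by $O(1/\phi(s)+(\log x)^{-10})$. In that case \eqref{eq:dioph} forces $sj>H^4$, so $s>H^3$. Thus the mean is always $O(H^{-2})$, and the Erd\H os--Tur\'an inequality \cite[Ch. 2]{KN} gives the claim.

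Put $W:=(\log L)^2$, so that $W\le w$, and let
$$
G(\theta):=\sum_{n\le W}\frac{f(n)\sin(2\pi n\theta)}n.
$$
For $p\in I$, the difference $F_{\min\{p,z\}}-F_v$ is everywhere $\ll(\log x)\sum_{p'\in I}1/p'\ll1/\log x$. Split $F_v-G$ into blocks $N<n\le2N$ with $N=2^jW$. An arc of length $1/N$ contains a proportion $O(1/N+1/H)$ of the points $p\alpha$. By the large sieve and \eqref{eq:friable}, the mean square of a block at these points is
$$
\ll\Big(\frac1N+\frac1H\Big)\frac{\Psi(2N,v)}N\ll\frac1N+\frac{N^{-1/(2\log v)}}H.
$$
Taking square roots and summing over $N$, we find that the mean of $|F_{\min\{p,z\}}(p\alpha)-G(p\alpha)|$ over $p\in I$ is $O(1/\log L+1/\log v)$. Moreover,
\begin{equation}\label{eq:summable}
\sum_{w<p\le2y}\frac1p\Big(\frac1{\log L}+\frac1{\log\min\{p,z\}}\Big)\ll1.
\end{equation}
Hence \eqref{eq:buch} equals
\begin{equation}\label{eq:linear}
\sum_{w<p\le y}\frac{f(p)G(p\alpha)}p+O(1).
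\end{equation}

Let $|u|=1$. The function $h(uG(\theta))$ has integral $O(1)$, and its total variation is at most $\|G'\|_2\ll\sqrt W\le(\log v)^2$. By Koksma's inequality \cite[Ch. 2]{KN}, its mean at the points $p\alpha$ with $p\in I$ differs from its integral by $O((\log v)^{-2})$. Since $1/p=(1+O(1/\log x))/x$ on $I$, Mertens' theorem and \eqref{eq:summable} give
\begin{equation}\label{eq:koksma}
\sum_{w<p\le y}\frac{h(uG(p\alpha))}p=\log\Big(\frac L{\log w}\Big)\int_0^1h(uG(\theta))\,d\theta+O(1).
\end{equation}
The full series in \eqref{eq:Cg} differs from $G$ by $O(1/\log L)$ in $L^2$, so it may replace $G$ on the right of \eqref{eq:koksma}.

For the upper bound, choose $u$ so that $u$ times the sum in \eqref{eq:linear} is non-negative, and use $\Re(uf(p)G(p\alpha))\le h(uG(p\alpha))$. For the lower bound, take $u$ and the values $f(p)$ for $p\le w$ from a maximiser in \eqref{eq:Cg}. These determine $G$. For $p>w$ choose $f(p)\in\mu_g$ so that $\Re(uf(p)G(p\alpha))=h(uG(p\alpha))$.
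\end{proof}

To handle $F_w$ we use the following theorem of Montgomery and Vaughan \cite[Cor. 1]{MV}. Let $f_1$ be multiplicative, with $f_1(p)\ll1$ and $\sum_{n\le x}|f_1(n)|^2\ll x$ for all $x$. If $(b,r)=1$, $|\alpha-b/r|\le r^{-2}$ and $2\le T\le r\le x/T$, then
\begin{equation}\label{eq:MV}
\sum_{n\le x}f_1(n)e(n\alpha)\ll\frac x{\log x}+\frac{x(\log T)^{3/2}}{\sqrt T}.
\end{equation}

\begin{lem}\label{lem:small}
If $B\ge2$ and $2\le v\le B^3$, then $F_v(1/B)\ll\log v/\log B$.
\end{lem}
\begin{proof}
Put $\sigma:=1/(4\log v)$. By \eqref{eq:friable}, the terms $n\le B$ contribute $\ll\Psi(B,v)/B\ll B^{-\sigma}$, and $f_1(n):=f(n)n^\sigma1_{P(n)\le v}$ satisfies the hypotheses of \eqref{eq:MV}.

For $x\ge B$ put $T:=\frac14\min\{B,x/B\}$, and choose a reduced $b/r$ with $r\le x/T$ and $|r/B-b|\le T/x\le1/(4B)$. Then $b\ge1$, so $r\ge B/2\ge T$. By \eqref{eq:MV}, or trivially if $T<2$,
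$$
\sum_{n\le x}f_1(n)e(\pm n/B)\ll x\Big(\frac1{\log x}+B^{-1/3}+(B/x)^{1/3}\Big).
$$
Since $1/\sigma\le12\log B$, partial summation against $n^{-1-\sigma}$ shows that the terms $n>B$ also contribute $O(B^{-\sigma})$. Finally, $B^{-\sigma}\le1/(\sigma\log B)$.
\end{proof}

\begin{cor}\label{cor:flat}
Let $2\le B\le y^{1/3}$ and $z=\max\{z_0,B^3\}$. If $B<L^{1/2}$ then $F^\flat(1/B)\ll L^{3/4}/\sqrt B$. If $B\ge L^{1/2}$ then
$$
\max_{f\in\mc F}|F^\flat(1/B)|=\pi C_g\log\Big(\frac L{\log B}\Big)+O(1).
$$
\end{cor}
\begin{proof}
In the first case $z=z_0$, and the trivial bound $O(\log z\log L)$ suffices. In the second, $(\log z)^{16}\le B/2$, so \eqref{eq:dioph} holds with $\alpha=1/B$ and $w=B^3$. Now apply Proposition \ref{prop:flat} and Lemma \ref{lem:small}.
\end{proof}

\section{Relating the upper bound for $M(\chi;B)$ to $F_y(\alpha)$}
We begin with two unconditional formulae. For an even primitive character $\chi$ modulo $q$, P\'olya's expansion (see \cite[Sec. 2]{LM}) reads
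\begin{equation}\label{eq:Polya}
S(\alpha q,\chi)=\frac{\tau(\chi)}\pi\sum_{n\le N}\frac{\bar\chi(n)\sin(2\pi n\alpha)}n+O\Big(1+\frac{q\log q}N\Big).
\end{equation}
Next, $h(e^{i\theta})$ has period $2\pi/g$ and equals $\cos\theta$ for $|\theta|\le\pi/g$. Hence
\begin{equation}\label{eq:hFourier}
h(\zeta)=\sum_{j\in\mb Z}h_j\zeta^{gj}\quad(|\zeta|=1),\qquad h_j:=\frac{(-1)^j\kappa}{1-g^2j^2}.
\end{equation}
For even $k$ put
$$
\kappa_k:=\sum_{k\mid j}h_j=\kappa\frac{\pi/(gk)}{\tan(\pi/(gk))}.
$$
Then
\begin{equation}\label{eq:kappak}
\frac12\le\kappa_k\le\kappa-\frac{\kappa\pi^2}{3g^2k^2},\qquad\kappa_k=\kappa-\frac{\kappa\pi^2}{3g^2k^2}+O(k^{-4}).
\end{equation}

For the rest of this section assume $\mathrm H(\Theta)$ with $1/2\le\Theta<3/4$. Let $\psi$ be non-principal modulo $d$. Perron's formula, with the contour moved to $\Re(s)=\Theta+1/\log x$, gives the standard estimate
\begin{equation}\label{eq:PNT}
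\sum_{p\le x}\psi(p)p^{it}\ll x^\Theta(\log x)^2\log(dx(2+|t|))\qquad(x\ge2,\ t\in\mb R).
\end{equation}
By partial summation,
\begin{equation}\label{eq:tail}
\sum_{v<p\le v'}\frac{\psi(p)}p\ll v^{\Theta-1}(\log v)^2\log(dv)\qquad(v'\ge v\ge2).
\end{equation}
Let $\chi$ be primitive of order $g$ and large conductor $q$. We take
$$
f:=\bar\chi,\qquad y:=(\log q)^{5/(3/4-\Theta)}.
$$

\begin{lem}\label{lem:trunc}
Uniformly in $\alpha\in[0,1]$, we have $|S(\alpha q,\chi)|/\sqrt q=|F_y(\alpha)|/\pi+O(1/\log q)$.
\end{lem}
\begin{proof}
We claim that, for $2\le x\le q$, $x\le x'\le2x$ and all real $\theta$,
\begin{equation}\label{eq:mixed}
\sum_{x<p\le x'}\bar\chi(p)e(p\theta)\ll x^{\Theta+1/4}(\log q)^3.
\end{equation}
The exponent is the one familiar from work of Baker and Harman \cite{BH} on the M\"obius function.

Write $\theta=b/r+\beta$ with $(b,r)=1$, $r\le\sqrt x$ and $|\beta|\le1/(r\sqrt x)$. Put $T:=1+x|\beta|$. Since $p>r$, we can expand $e(pb/r)$ in characters $\psi$ modulo $r$, with coefficients whose moduli have sum at most $\sqrt r$. Every $\bar\chi\psi$ is non-principal, as $r<q$.

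Fix a smooth compactly supported $V_0$ equal to $1$ on $[0,\log2]$, and write $V_0(u)e(\beta xe^u)=\int\widehat V(t)e^{itu}dt$. Plancherel's theorem gives $\int|\widehat V(t)|^2(1+t^2/T^2)dt\ll1$. By Cauchy's inequality,
$$
\int|\widehat V(t)|\log(q(2+|t|))\,dt\ll\sqrt T\log q.
$$
Taking $u=\log(p/x)$ and applying \eqref{eq:PNT}, we bound the left side of \eqref{eq:mixed} by $O(\sqrt{rT}x^\Theta(\log q)^3)$. As $rT\le2\sqrt x$, the claim follows.

Now use \eqref{eq:Polya} with $N=q$. Write each $n\le q$ with $P(n)>y$ as $\ell p$, where $p=P(n)$. For fixed $\ell$, the prime $p$ runs over an interval in $(y,q]$. By \eqref{eq:mixed} and partial summation, these $n$ contribute $\ll y^{\Theta-3/4}(\log q)^4=1/\log q$. The terms of $F_y$ with $n>q$ are negligible by \eqref{eq:friable}.
\end{proof}

\begin{prop}\label{prop:main}
Fix $A$ with $1/(1-\Theta)<A<5$. Let $z=z_0$, let $\xi$ be an odd character modulo $r\le R$, and put $r_1:=\max\{r,m_0\}$. Uniformly in $\xi$ and $N\ge1$,
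$$
\frac r{\phi(r)}\Pi_\xi(z)|K_\xi(z,N)|\le(A+o(1))e^\gamma(\log_2q)^\kappa(\log_2r_1)^{\delta_g}\exp\Big(-(1+o(1))\frac{m_0^2}{4r^2}\Big).
$$
\end{prop}
\begin{proof}
Let $k$ be the order of $\xi^g$. This character is odd, so $k$ is even, and clearly $k\le r$. Put
$$
w:=(\log r_1)^A,\qquad y_1:=(\log q)^A,\qquad v:=y_1^{1/\log L}.
$$
Then $w\to\infty$ and $w<z<v<y_1<y/2$.

We first bound the Euler products. We have $\Re(f(p)\bar\xi(p))\le h(\bar\xi(p))$. Insert \eqref{eq:hFourier} for $p\nmid r$, and apply \eqref{eq:tail} to the terms with $k\nmid j$. Since $A(1-\Theta)>1$, we obtain, uniformly for $x\ge w$,
$$
\Re\sum_{w<p\le x}\frac{f(p)\bar\xi(p)}p\le\kappa_k\log\Big(\frac{\log x}{\log w}\Big)+o(1).
$$
We bound the factors with $p\le w$ trivially, and note that $\sum_{p\mid r,\,p>w}1/p=o(1)$. This gives
\begin{equation}\label{eq:Euler}
\frac r{\phi(r)}\Pi_\xi(x)\le(1+o(1))E(x),\qquad E(x):=e^\gamma\log w\Big(\frac{\log x}{\log w}\Big)^{\kappa_k}.
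\end{equation}

Next we remove the primes in $(z,v]$ from $K_\xi$. For such a prime $p$,
$$
K_\xi(p-1,N)=K_\xi(p,N)+\frac{f(p)\bar\xi(p)}pK_\xi(p-1,N/p).
$$
For $x\ge p$, there are $O(x/\log p)$ integers up to $x$ with no prime factor below $p$. Hence $K_\xi(p-1,N/p)=K_\xi(p-1,N)+O(1)$, and so
$$
K_\xi(p-1,N)=\Big(1-\frac{f(p)\bar\xi(p)}p\Big)^{-1}\big(K_\xi(p,N)+O(1/p)\big).
$$
Iterating this relation gives
$$
\Pi_\xi(z)|K_\xi(z,N)|\le\Pi_\xi(v)|K_\xi(v,N)|+O\Big(\sum_{z<p\le v}\frac{\Pi_\xi(p)}p\Big).
$$
Since $\kappa_k\ge1/2$, we have $\sum_{z<p\le v}E(p)/p\ll E(v)$. Therefore
\begin{equation}\label{eq:recur}
\frac r{\phi(r)}\Pi_\xi(z)|K_\xi(z,N)|\le(1+o(1))E(v)\big(|K_\xi(v,N)|+O(1)\big).
\end{equation}

Finally apply Lemma \ref{lem:group}, choosing $y_1$ as one of the endpoints. There are $O(L^{11})$ intervals. Those above $y_1$ contribute $o(1)$ to $U_\xi$, by \eqref{eq:tail} for the character $\bar{\chi\xi}$. For an interval $I$ below $y_1$ there is $u$ with $|u|=1$ such that
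$$
|u_I(\xi)|\le\sum_{p\in I}\frac{h(u\bar\xi(p))}p\le\Big(\sum_{k\mid j}|h_j|\Big)\sum_{p\in I}\frac1p+O(v^{-1/5}).
$$
As $\sum_{k\mid j}|h_j|\le\kappa+k^{-2}$, it follows that $|K_\xi(v,N)|\le(1+o(1))(\log L)^{\kappa+k^{-2}}$. The right side of \eqref{eq:recur} is thus at most
$$
(1+o(1))e^\gamma(\log w)^{\delta_g}(\log y_1)^\kappa\Big(\frac{\log y_1}{\log w}\Big)^{\kappa_k-\kappa}(\log L)^{O(1/k^2)}.
$$
Here $\log(\log y_1/\log w)\sim\log_3q$ and $\log_2L=o(\log_3q)$. By \eqref{eq:kappak}, the product of the last two factors is at most $\exp(-(1+o(1))m_0^2/(4k^2))$. Since $k\le r$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\Phi=\Phi(q;B)$ and $\Lambda=\Lambda(q;B)$. We prove the more precise bound
\begin{equation}\label{eq:precise}
\frac{M(\chi;B)}{\sqrt q}\le\Big(\frac1{1-\Theta}+o(1)\Big)\Phi+C_g\Lambda+O(\min\{1,\Lambda\}).
\end{equation}
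Since $\Lambda\gg1/\log q$, Lemma \ref{lem:trunc} reduces this to the same bound for $|F_y(\alpha)|/\pi$, where $\alpha=1/B'$ and $B'\ge B$. If $B'\ge y^{1/3}$, then Lemma \ref{lem:small} gives $F_y(\alpha)\ll L/\log B'\ll\min\{1,\Lambda\}$.

Suppose that $B'<y^{1/3}$, so that $\Lambda\gg1$, and take $z:=\max\{z_0,B'^3\}$. As $\kappa>3/4$, we have $L^{3/4}/\sqrt B=o(\Phi)$. Corollary \ref{cor:flat} gives
$$
|F^\flat(\alpha)|\le\pi C_g\Lambda+o(\Phi)+O(1).
$$
If $\alpha$ is not major, Proposition \ref{prop:sharp}(a) finishes the proof.

If $\alpha$ is major, then its fraction $b/r$ has $b\ge1$, because $\alpha\ge z^{-1/3}$. Thus $1/r\le\alpha+1/z$, and $r\ge(1-o(1))B'$. In particular $B'\le2R$, so $z=z_0$. Propositions \ref{prop:sharp}(b) and \ref{prop:main} give
$$
|F^\sharp(\alpha)|\le(A+o(1))e^\gamma\frac{(\log_2q)^\kappa(\log_2r_1)^{\delta_g}}{\sqrt r}\exp\Big(-(1+o(1))\frac{m_0^2}{4r^2}\Big)+o(\Phi)+O(1).
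$$
The function $r^{-1/2}\exp(-m_0^2/(4r^2))$ increases up to $r=m_0$ and then decreases. Its maximum on $r\ge B$ is therefore at $r=m$, and this maximum changes by a factor $1+o(1)$ when $m_0$ and $B$ do. If $r\le2m$ then $\log_2r_1\le(1+o(1))\log_2m$, so the first term is at most $(A+o(1))\pi\Phi$. The same holds if $r>2m$, because $r^{-1/2}(\log_2r)^{\delta_g}$ is decreasing there and $2^{-1/2}<e^{-1/4}$. Letting $A$ decrease to $1/(1-\Theta)$ proves \eqref{eq:precise}.
\end{proof}

\section{Relating the lower bound on $M(\chi;B)$ to $F_y(\alpha)$}
The lower bounds rest on two unconditional constructions. The first transfers any value of $F_y$ to a character sum.

\begin{prop}\label{prop:realise}
Let $y=\log Q/\log_2Q$. Uniformly for $f\in\mc F$ and $\alpha\in[0,1]$, as $Q\to\infty$,
$$
\max_{\chi\in\mc X(Q)}\frac{|S(\alpha q,\chi)|}{\sqrt q}\ge\frac{|F_y(\alpha)|}\pi-o(1).
$$
\end{prop}

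The second supplies an auxiliary character whose modulus has a prescribed size. Characters of this kind are also constructed in \cite{Man,DW}.

\begin{prop}\label{prop:aux}
For large $M$ there are a prime $r\in[M,M+M/\log M]$, an odd character $\xi$ modulo $r$ and $f\in\mc F$ such that, uniformly for $y\ge M$ as $M\to\infty$,
$$
\Pi_\xi(y)=(1+o(1))e^\gamma\log_2r\Big(\frac{\log y}{\log_2r}\Big)^{\kappa_{r-1}}.
$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower} assuming Propositions \ref{prop:realise} and \ref{prop:aux}]
Take $y=\log Q/\log_2Q$, so that $L\sim\log_2Q$. We evaluate $m_0$, $m$, $\Phi$, $\Lambda$ and $\Delta$ at $Q$ and $B$.

We first show that
\begin{equation}\label{eq:low1}
\Delta\ge(1+o(1))\Phi-O(\Lambda).
\end{equation}
If $B>L^2$ then $\Phi\ll\Lambda$ and there is nothing to prove. Otherwise $\Lambda\asymp\log L$. Apply Proposition \ref{prop:aux} with $M=m$, so that $r\ge B$ and $r\sim m$. By \eqref{eq:kappak},
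$$
\frac{\sqrt r}{\phi(r)}\Pi_\xi(y)=(1+o(1))\pi\Phi,\qquad\Pi_\xi(y)=L^{\kappa+o(1)}.
$$
Proposition \ref{prop:sharp}(c) gives $|F^\sharp(1/r)|=(1+o(1))\pi\Phi+O(1)$, and Corollary \ref{cor:flat} gives $F^\flat(1/r)=o(\Phi)+O(\log L)$. Now \eqref{eq:low1} follows from Proposition \ref{prop:realise}.

Next we show that
\begin{equation}\label{eq:low2}
\Delta\ge C_g\Lambda-O(1)\qquad(B\ge L^{1/2}).
\end{equation}
Put $B':=\max\{B,2R\}$, so that $\log B'\asymp\log B$. If $B'>y^{1/3}$ then $\Lambda\ll1$ and \eqref{eq:low2} is trivial. Otherwise take $z=\max\{z_0,B'^3\}$. Every fraction with denominator at most $R$ is at distance at least $1/B'>1/z$ from $1/B'$. Hence $F^\sharp(1/B')\ll1$ for every $f$. Corollary \ref{cor:flat} and Proposition \ref{prop:realise} give \eqref{eq:low2}.

Finally, take $f=1$. For $2\le B\le(\log Q)^A$, Dickman's theorem gives
$$
B\int_0^{1/B}F_y(\alpha)\,d\alpha=\sum_{P(n)\le y}\frac{B\sin^2(\pi n/B)}{\pi n^2}\gg\frac{\Psi(B/2,y)}B\gg_A1,
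$$
so $\Delta\gg_A1$. Together with \eqref{eq:low1} and \eqref{eq:low2}, this yields $\Delta\gg_A\Phi+\Lambda$ for $B\ge L^{1/2}$. For $B<L^{1/2}$ we have $\Lambda=o(\Phi)$, and \eqref{eq:low1} suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp} assuming Proposition \ref{prop:realise}]
Part (i) follows from \eqref{eq:precise} and \eqref{eq:low2}. In the range $B<L^{1/2}$, which \eqref{eq:low2} omits, the lower bound is trivial because $\Lambda=o(\Phi)$.

For (ii), there is $C=C(\alpha)$ such that $\|j\alpha\|\gg_\alpha j^{-C}$ for all $j\ge1$. Take $z=z_0$ and $w=\exp(\sqrt{\log L})$. For every large $y$, the number $\alpha$ is not major and satisfies \eqref{eq:dioph}. Trivially $F_w(\alpha)\ll\sqrt{\log L}$. Propositions \ref{prop:sharp}(a) and \ref{prop:flat} therefore give
$$
\max_{f\in\mc F}|F_y(\alpha)|=\pi C_g\log L+O(\sqrt{\log L}).
$$
Now apply Lemma \ref{lem:trunc} for the upper bound and Proposition \ref{prop:realise} for the lower bound. In both, $\log L=\log_3Q+O(1)$.
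\end{proof}

\subsection{Constructing the characters $\chi$}
\begin{proof}[Proof of Proposition \ref{prop:realise}]
Put $P:=\prod_{p\le y}p=Q^{o(1)}$. If $p\le y$ and $f(p)=0$, the definition of $\mc F$ provides a non-principal character modulo $p^2$ of order dividing $g$. Let $\chi_1$ be the primitive character inducing the product of these. Its conductor $q_1$ is at most $P^2$. Put $X:=Q/q_1$.

Let $\mc Y$ be the set of primitive characters $\eta$ whose conductor $d_\eta$ is squarefree and coprime to $P$, and whose component at each prime dividing $d_\eta$ has order exactly $g$. These correspond bijectively to the power residue symbols $n\mapsto(n/\mathfrak a)_g$, where $\mathfrak a$ is an ideal of $\mb K:=\mb Q(e(1/g))$ with squarefree norm coprime to $P$. Thus for $n\ge1$,
$$
\sum_{\eta\in\mc Y}\frac{\eta(n)}{d_\eta^s}=\prod_{\substack{p\equiv1\ (\mathrm{mod}\ g)\\p\nmid nP}}\Big(1+\frac1{p^s}\sum_{\mathfrak p\mid p}\Big(\frac n{\mathfrak p}\Big)_g\Big)=L(s,\rho_n)H_n(s).
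$$
Here $\rho_n$ is the Hecke character attached to the Kummer extension $\mb K(n^{1/g})/\mb K$, whose conductor has norm $\ll n^{O(1)}$. Comparing Euler factors shows that $H_n$ is holomorphic and $\ll(nP)^{O(1)}$ for $\Re(s)\ge3/4$.

The character $\rho_n$ is trivial only if $n$ is the $g$th power of an integer. Indeed, if the real root $n^{1/g}$ lies in the abelian field $\mb K$, then all its conjugates are real. Since $g$ is odd, it must be rational.

Fix a non-zero smooth $V\ge0$ supported in $[1/2,1]$. Mellin inversion and the convexity bound on $\Re(s)=3/4$ give, for some $C=C(g)\ge1$,
\begin{equation}\label{eq:orth}
\sum_{\eta\in\mc Y}\eta(n)V(d_\eta/X)\ll X^{3/4}(nP)^C\quad\text{if $n$ is not a $g$th power.}
\end{equation}
For $n=1$ the pole at $s=1$ adds a main term $\gg X(\log y)^{-g}$.

Give the character $\chi=\chi_1\eta$ the non-negative weight
$$
V(d_\eta/X)\prod_{\substack{p\le y\\p\nmid q_1}}\ \sum_{j=0}^{g-1}\big(f(p)\chi_1(p)\eta(p)\big)^j.
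$$
If this weight is non-zero, then $\chi\in\mc X(Q)$ and $\bar\chi(p)=f(p)$ for all $p\le y$. Each weight is at most $Q^{o(1)}$. Expanding the product and using \eqref{eq:orth}, we see that the total weight is at least $Q^{1-o(1)}$. Let $\mb E$ denote the resulting average.

Put $c:=1/(100gC)$. Write $n\le Q^c$ as $a\ell$, where $P(a)\le y$ and $(\ell,P)=1$. On the support of the weight,
$$
\bar\chi(n)=f(a)\bar{\chi_1}(\ell)\eta(\ell^{g-1}).
$$
Expanding the weight again, \eqref{eq:orth} gives $\mb E\,\bar\chi(n)\ll Q^{-1/5}$ unless $\ell$ is a $g$th power. The $n$ for which $\ell>1$ is a $g$th power have $\sum1/n\ll y^{1-g}\log y$. Together with \eqref{eq:friable}, this shows that
$$
\mb E\sum_{n\le Q^c}\frac{\bar\chi(n)\sin(2\pi n\alpha)}n=F_y(\alpha)+o(1).
$$

It remains to treat $Q^c<n\le Q$. Let $T_N(\chi)$ be the part of the sum with $N<n\le\min\{2N,Q\}$, where $Q^c\le N\le Q$, and put $j:=\lceil2/c\rceil$. The multiplicative large sieve, applied to $T_N^j$, gives
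$$
\sum_{\chi\in\mc X(Q)}|T_N(\chi)|^{2j}\ll(Q^2+N^j)N^{-j}(\log Q)^{j^2}\ll(\log Q)^{j^2}.
$$
Each character has probability at most $Q^{-1+o(1)}$, so $\mb E|T_N|\le Q^{-1/(2j)+o(1)}$ by H\"older's inequality. Sum over dyadic $N$, and apply \eqref{eq:Polya} with the series truncated at $Q$.
\end{proof}

\subsection{Constructing the moduli $r$ and the odd characters $\xi$}
We select $r$ by the sieve argument of \cite[Sec. 4.1]{Man}. We then select $\xi$ using a divisor weight on the odd characters, of the kind used in \cite[Sec. 3]{DZZ}.

\begin{proof}[Proof of Proposition \ref{prop:aux}]
By the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem, there is an absolute $c>0$ such that $[M,M+M/\log M]$ contains $\gg M/(\log M)^3$ primes $r\equiv3\pmod4$ for which $(r-1)/2$ has no prime factor below $M^c$.

We also use the zero-density estimate \cite[Thm. 12.2]{Mon}. It shows that the primitive $L$-functions of conductor at most $2M$ have, in total, $\ll(M^2T)^{3(1-\sigma)}(\log MT)^{14}$ zeros with real part at least $\sigma$ and height at most $T$. Taking $\sigma=19/20$ and $T=M$, we may choose $r$ so that no non-principal $\psi$ modulo $r$ has such a zero. The explicit formula then gives
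$$
\sum_{p\le x}\psi(p)\log p\ll(x^{19/20}+x/M)(\log Mx)^2.
$$
Use this for $x\le\exp(M^{1/4})$, and the Siegel--Walfisz theorem for larger $x$. With $w_1:=(\log M)^{100}$ we obtain, uniformly in $y\ge M$ and non-principal $\psi$,
\begin{equation}\label{eq:good}
\sum_{w_1<p\le y}\frac{\psi(p)}p=o(1).
\end{equation}

Put $w:=\log M/(\log_2M)^3$, $J:=\lfloor\log_2M\rfloor$ and $D:=\prod_{p\le w}p^{J-1}$. Then $Dw_1^J=M^{o(1)}$. Give each odd character $\nu$ modulo $r$ the weight
$$
\frac2{(r-1)J^{\pi(w)}}\Big|\sum_{d\mid D}\nu(d)\Big|^2.
$$
For $1\le a,a'<r/2$, the unweighted mean of $\nu(a)\bar\nu(a')$ over odd $\nu$ is $1_{a=a'}$. Hence the weights have sum $1$, and the corresponding average satisfies
$$
\mb E\sum_{p\le w}\frac{1-\Re\nu(p)}p=\frac1J\sum_{p\le w}\frac1p=o(1),\qquad
\mb E\sum_{j=1}^J\Big|\sum_{w<p\le w_1}\frac{\nu(p)^j}p\Big|^2\ll\frac Jw=o(1).
$$
An odd character has even order, so by the choice of $r$ only $O(M^{1-c})$ odd characters have order less than $r-1$. Each weight is at most $M^{-1+o(1)}$. By Markov's inequality, some odd $\nu$ of order $r-1$ makes both of the averaged quantities $o(1)$.

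Since $(g,r-1)=1$, we have $\nu=\xi^g$ for an odd character $\xi$. Choose $f(p)\in\mu_g$ with $\Re(f(p)\bar\xi(p))=h(\bar\xi(p))$ for every $p$. If $\nu(p)=e^{i\theta}$ with $|\theta|\le\pi$, then $h(\bar\xi(p))=\cos(\theta/g)\ge\Re\nu(p)$. Also $|1-\zeta/p|^2=(1-1/p)^2+2(1-\Re\zeta)/p$ for $|\zeta|=1$. Mertens' theorem therefore gives
$$
\Pi_\xi(w)=(1+o(1))e^\gamma\log w.
$$

For the larger primes we use \eqref{eq:hFourier}. If $(r-1)\nmid j$, then $\sum_{w<p\le y}\nu^j(p)/p$ is $O(1)$ by \eqref{eq:good} and Mertens' theorem. If also $|j|\le J$, it is $o(1)$ by the choice of $\nu$. As $h_j\ll j^{-2}$, we conclude that
$$
\log\frac{\Pi_\xi(y)}{\Pi_\xi(w)}=\sum_{w<p\le y}\frac{h(\bar\xi(p))}p+o(1)=\kappa_{r-1}\log\Big(\frac{\log y}{\log w}\Big)+o(1).
$$
Since $\log w\sim\log_2r$, this completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} R. C. Baker and G. Harman, \emph{Exponential sums formed with the M\"obius function}, J. London Math. Soc. (2) 43 (1991), 193--198.
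\bibitem{Buj} C. Bujold, \emph{Long large character sums}, arXiv:2005.11386.
\bibitem{DW} Z. Dong and R. Wang, \emph{Explicit bounds for odd order character sums}, arXiv:2612.28150.
\bibitem{DZZ} Z. Dong, S. Zhao and G.-L. Zhou, \emph{Large values of short and long character sums at prescribed endpoints}, arXiv:2612.07525.
\bibitem{Gold} L. Goldmakher, \emph{Multiplicative mimicry and improvements to the P\'olya--Vinogradov inequality}, Algebra Number Theory 6 (2012), 123--163.
\bibitem{Gou} H. Gou, \emph{Logarithmic exponential sums with multiplicative coefficients}, arXiv:2610.22081.
\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large values of exponential sums with multiplicative coefficients}, arXiv:2604.02306.
\bibitem{GS} A. Granville and K. Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. 20 (2007), 357--384.
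\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform distribution of sequences}, Wiley, 1974.
\bibitem{LM} Y. Lamzouri and A. P. Mangerel, \emph{Large odd order character sums and improvements of the P\'olya--Vinogradov inequality}, arXiv:1701.01042.
\bibitem{Man} A. P. Mangerel, \emph{Sharp bounds for maximal sums of odd order Dirichlet characters}, arXiv:2505.07651.
\bibitem{Mon} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. 43 (1977), 69--82.
\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026.
\bibitem{Pal} R. E. A. C. Paley, \emph{A theorem on characters}, J. London Math. Soc. 7 (1932), 28--32.
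\bibitem{Ten} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.
\end{thebibliography}
\end{document}
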